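\documentclass[pra,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\tr{\mathop{\rm tr}\nolimits}
\def\one{{\bf 1}}
\def\E{{\mathbb E}}

\begin{document}

\title{Peres-Horodecki criterion for Gaussian states of arbitrarily many modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positivity under partial transpose (PPT) decides the separability of a bipartite Gaussian state when one party holds a single mode, but not in general. We show that it becomes necessary and sufficient, for any number of modes, when imposed on a symmetric extension containing one extra copy of one party. The second level of the Doherty-Parrilo-Spedalieri hierarchy is thus exact on Gaussian states. We also determine the error committed when no extension is made. Every bipartite PPT covariance matrix becomes separable on multiplication by $\sqrt2$, and this factor is optimal as soon as both parties hold two modes. For three single-mode parties the optimal factor is $2/\sqrt3$. For an arbitrary partition of the modes we find it up to a universal constant.
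\end{abstract}
\maketitle

Partial transposition is the simplest general tool for recognizing entanglement \cite{peres}. It detects every entangled state of the smallest systems and misses some in larger ones \cite{horodecki}. Doherty, Parrilo and Spedalieri (DPS) strengthened the test by applying it to symmetric extensions of the state, with more and more copies of a party \cite{dps}. In finite dimensions their hierarchy eventually detects any entangled state, but in general no fixed level detects them all \cite{fawzi}.

For continuous variables, Simon identified the partial transpose with a mirror reflection of phase space and proved that PPT is equivalent to separability for two-mode Gaussian states \cite{simon}; see also Ref.~\cite{duan}. The equivalence extends to $1+n$ modes \cite{ww} and to states with certain symmetries \cite{sai,lsa}. It fails for $2+2$ modes \cite{ww} and for three single-mode parties \cite{three}. There one has other exact tests, in the form of a semidefinite program or a nonlinear iteration \cite{ww,giedke,he}. Symmetric extensions of Gaussian states have been characterized without the transposition constraint, and that hierarchy does not terminate even for two modes \cite{bhat,lkaw}. The entanglement missed by PPT has been studied in examples, with regard to its resistance to noise \cite{singh} and its cost \cite{gao}. We know of no earlier sharp bound on how far a PPT covariance matrix can lie from the separable ones.

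In this paper we extend Simon's theorem to all Gaussian states in two ways. First, the PPT criterion is exact once a single extra copy of a party is admitted, and for any number of parties we determine precisely which of them must be duplicated. Second, the unextended criterion is exact up to a factor in the covariance matrix. For two parties this factor is always either $1$ or $\sqrt2$.

Let there be $N$ parties, party $j$ holding $m_j$ modes. The quadratures form a vector $\hat\xi$ with $[\hat\xi_\alpha,\hat\xi_\beta]=i\Omega_{\alpha\beta}$. Here $\Omega=\bigoplus_j\Omega_j$, and $\Omega_j$ is a direct sum of $m_j$ blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The covariance matrix is
\[
V_{\alpha\beta}=\langle\Delta\hat\xi_\alpha\Delta\hat\xi_\beta+\Delta\hat\xi_\beta\Delta\hat\xi_\alpha\rangle .
\]
This is twice the matrix of Ref.~\cite{simon}, so the vacuum has $V=\one$. Let $H_j$ be the hermitian matrix equal to $i\Omega_j$ on the block of party $j$ and to zero elsewhere. The uncertainty principle reads $V\ge\sum_jH_j$, and it forces $V>0$.

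Transposing a party reverses its momenta in the Wigner function, which amounts to changing the sign of its $H_j$ \cite{simon}. A state that remains positive under all partial transposes therefore obeys
\begin{equation}
V\ \ge\ \sum_j\epsilon_jH_j\qquad\mbox{for all }\epsilon\in\{+1,-1\}^N . \label{ppt}
\end{equation}
For Gaussian states the converse also holds. We call a real symmetric $V$ obeying (\ref{ppt}) PPT.

Throughout, separable means fully separable. The covariance matrix of a separable state obeys
\begin{equation}
V\ \ge\ \gamma_1\oplus\cdots\oplus\gamma_N\qquad\mbox{for some real symmetric }\gamma_j\ge i\Omega_j , \label{sep}
\end{equation}
and a Gaussian state obeying (\ref{sep}) is separable \cite{ww,three,lsa}. We call such a $V$ separable.

Condition (\ref{sep}) restricts sums of variances. Take $D$ observables $\hat X_a=\sum_\alpha L_{\alpha a}\hat\xi_\alpha$ with $L$ real. The matrix $C_j=L^TH_jL$ is the contribution of party $j$ to their commutators. Let $\Gamma_j$ be $\gamma_j$ padded with zeros. Since $\Gamma_j$ is real, $L^T\Gamma_jL\ge\pm C_j$. Moreover $P\ge\pm C$ implies $\tr P\ge\|C\|_1$, as one sees in an eigenbasis of $C$. Hence every separable $V$ satisfies
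\begin{equation}
2\sum_{a=1}^D\langle(\Delta\hat X_a)^2\rangle=\tr L^TVL\ \ge\ \sum_j\|C_j\|_1 . \label{var}
\end{equation}
These are the second-moment witnesses of Ref.~\cite{he}. The case $N=D=2$ is Simon's uncertainty relation for separable states.

To compare (\ref{ppt}) with (\ref{sep}), define
\[
R(m_1,\ldots,m_N)=\min\{\,t:\ tV\mbox{ is separable for every PPT matrix }V\,\}.
\]
Lemma 2 below shows that the minimum exists. Clearly $R\ge1$, and we set $R=1$ when there are no parties. Simon's theorem says that $R(1,1)=1$. By the results of Refs.~\cite{ww,three}, $R=1$ holds exactly when $N\le1$, or when $N=2$ and one party has a single mode.

Finally, divide the parties into two sets $T$ and $U$, and give each $j\in T$ a copy $j'$. A {\em PPT extension on $T$} of a state $\hat\rho$ is a state of the enlarged system with three properties. It reduces to $\hat\rho$ when the copies are discarded, it is invariant under each exchange $j\leftrightarrow j'$, and it stays positive under transposition of any set of parties and copies. It need not be Gaussian. Every separable state has such an extension, obtained by duplicating the factors in a decomposition into pure product states.\\

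\noindent
{\bf Theorem 1:} {\em A bipartite Gaussian state, of any number of modes, is separable if and only if it has a PPT extension to two copies of one party.

For $N$ parties, the existence of a PPT extension on $T$ is equivalent to separability for all Gaussian states if and only if $U$ consists of at most one party, or of two parties one of which has a single mode. For any $U$, it implies that $R_UV$ is separable, where $R_U$ is the constant $R$ of the parties in $U$ alone, and no smaller factor suffices.}\\

Simon's theorem is the case of two single-mode parties with $T$ empty. Our proof rests on the following lemma, which is valid for non-Gaussian states too. The passage to sum and difference modes and the use of Schur complements are as in Refs.~\cite{lsa,lkaw}. The new point is what the mirror reflection does to these modes.\\

\noindent
{\bf Lemma 1:} {\em Suppose a state with finite covariance matrix $V$ has a PPT extension on $T$. Then $V\ge V_U\oplus\bigoplus_{j\in T}\gamma_j$, where $V_U$ is a PPT matrix of the parties in $U$ and the $\gamma_j\ge i\Omega_j$ are real.}\\

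\noindent
The extension has finite second moments, because each of its subsystems is in a marginal state of $\hat\rho$. For $j\in T$ put $\hat\xi_j^{\pm}=(\hat\xi_j\pm\hat\xi_{j'})/\sqrt2$. The exchange $j\leftrightarrow j'$ reverses $\hat\xi_j^-$ and fixes all the other variables. The covariance matrix of the extension therefore splits as $V_+\oplus\Delta$. Here $V_+$ belongs to $(\hat\xi_U,\hat\xi_T^+)$, while $\Delta=\bigoplus_{j\in T}\Delta_j>0$ belongs to $\hat\xi^-_T$. From $\hat\xi_j=(\hat\xi_j^++\hat\xi_j^-)/\sqrt2$ we get
\begin{equation}
V=SV_+S+\left(0_U\oplus\tfrac12\Delta\right),\qquad S=\one_U\oplus 2^{-1/2}\one_T . \label{marg}
\end{equation}

Now transpose all the copies, together with any subset of $U$. Write $\Omega_U^\epsilon=\bigoplus_{j\in U}\epsilon_j\Omega_j$ and $\Omega_T=\bigoplus_{j\in T}\Omega_j$. In the variables $\hat\xi_j^\pm$, the matrix $\Omega_j\oplus(-\Omega_j)$ is purely off-diagonal. Thus (\ref{ppt}) for the extension gives
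\[
V_+\oplus\Delta\ \ge\
\begin{pmatrix} i\Omega_U^\epsilon&0&0\\ 0&0&i\Omega_T\\ 0&i\Omega_T&0\end{pmatrix}.
\]
Taking the Schur complement of the block $\Delta$, we find $V_+\ge i\Omega_U^\epsilon\oplus\Omega_T\Delta^{-1}\Omega_T^T$. Substitution in (\ref{marg}) yields, for every $\epsilon$,
\begin{equation}
V\ \ge\ i\Omega_U^\epsilon\oplus\bigoplus_{j\in T}\gamma_j,\qquad
\gamma_j=\tfrac12\left(\Delta_j+\Omega_j\Delta_j^{-1}\Omega_j^T\right). \label{key}
\end{equation}
The matrices $\gamma_j$ are real and independent of $\epsilon$. They also obey the uncertainty principle, since
\[
\gamma_j-i\Omega_j=\tfrac12(\Delta_j-i\Omega_j)\,\Delta_j^{-1}\,(\Delta_j-i\Omega_j)\ \ge\ 0 .
\]

Let $F=V-(0_U\oplus\bigoplus_{j\in T}\gamma_j)$. Averaging (\ref{key}) over $\epsilon$ shows that $F\ge0$. Let $V_U$ be the generalized Schur complement of its $T$ block. This is the real matrix defined by $x^\dagger V_Ux=\min_y\,(x\oplus y)^\dagger F(x\oplus y)$. Then $F\ge V_U\oplus0$, and (\ref{key}) gives $V_U\ge i\Omega_U^\epsilon$ for all $\epsilon$. The lemma is proved.

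Theorem 1 now follows. The matrix $R_UV_U$ is separable and $R_U\gamma_j\ge\gamma_j$, so $R_UV$ is separable. To see that $R_U$ is optimal, take any Gaussian PPT state of $U$ and put the parties of $T$, and their copies, in the vacuum. This is a PPT extension, and $tV$ can be separable only if its $U$ block is. The cases with $R_U=1$ were listed above, and they include the bipartite case with one party duplicated. In that case the proof uses just one partial transpose, that of the copy.

We turn to the value of $R$. Define
\[
\kappa_m=4^m\Big/\binom{2m}{m},
\]
so that $\kappa_1=2$ and $\kappa_m\le2\sqrt m$. Let $d_N$ be the least dimension in which there exist $N$ mutually anticommuting real antisymmetric orthogonal matrices. By the Hurwitz-Radon theorem \cite{shapiro}, $d_1,\ldots,d_8$ are $2,4,4,8,8,8,8,16$, and $d_{N+8}=16\,d_N$.\\

\noindent
{\bf Theorem 2:} {\em The optimal factor has the following properties.

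(a) For two parties, $R(m_1,m_2)=\sqrt2$ whenever $m_1,m_2\ge2$. (Otherwise it is $1$ \cite{simon,ww}.)

(b) For three single-mode parties, $R(1,1,1)=2/\sqrt3$.

(c) For $N$ parties, $R\le\sqrt N$, with equality if and only if $2m_j\ge d_N$ for every $j$.

(d) If no party has more than $m$ modes, then $R\le\kappa_m$. Moreover $R(m,\ldots,m)\to\kappa_m$ as $N\to\infty$.

(e) For any partition, let $h$ be the largest integer such that $h$ of the parties hold at least $h$ modes each. Then $\sqrt h/10\le R\le3\sqrt h$.

In all cases, $V+n\one$ is separable for every PPT matrix $V$ if and only if $n\ge1-1/R$.}\\

We first observe that (\ref{ppt}) and (\ref{sep}) have the form of the matrix cube problem and of its semidefinite relaxation, introduced by Ben-Tal and Nemirovski \cite{btn}. Several of our tools come from that subject. The Gaussian averaging used for (d) is theirs. The constant $\sqrt N$ and its relation to anticommuting matrices are known for general hermitian matrices \cite{pss}. The number $\kappa_m$, together with Haar-random extremal examples, occurs in the work of Bluhm and Nechita on steering in dimension $2m$ \cite{bn}. Here, however, the matrices are purely imaginary and their ranks are fixed by the mode numbers. These restrictions decide which constant occurs, so we give all the arguments in full.

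Call $(W;C_1,\ldots,C_N)$ {\em admissible} if these are $D\times D$ matrices, for some $D$, such that $W\ne0$ is real symmetric, each $C_j$ is $i$ times a real antisymmetric matrix of rank at most $2m_j$, and
\begin{equation}
W\ \ge\ \sum_j\epsilon_jC_j\qquad\mbox{for all }\epsilon . \label{adm}
\end{equation}
Averaging over some of the signs shows that admissibility survives when any of the $C_j$ are dropped. In particular $W\ge\pm C_j$. The $C_j$ therefore vanish on the kernel of $W$, and we may assume $W>0$ whenever convenient.\\

\noindent
{\bf Lemma 2:} {\em $R$ is the maximum of $\sum_j\|C_j\|_1/\tr W$ over admissible tuples. The least $n$ that makes $V+n\one$ separable for every PPT matrix $V$ is $1-1/R$.}\\

\noindent
Call the supremum $R_*$. Compressing a tuple to the span of the ranges of the $C_j$ does not lower the ratio, so it suffices to consider $D\le2\sum_jm_j$. With $\tr W=1$ these tuples form a compact set, and $R_*$ is attained.

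Suppose $V$ is PPT and $tV$ is not separable. The separable matrices form a closed convex set that is stable under addition of nonnegative matrices. Hence there is a real $Z\ge0$ with
\[
t\tr ZV<\inf\{\tr ZV':\ V'\mbox{ separable}\}.
\]
Adding a small multiple of $\one$ to $Z$ does not lower the right hand side, so we may take $Z>0$. With $L=Z^{1/2}$, the tuple $W=LVL$, $C_j=LH_jL$ is admissible. The matrix $\Gamma_j=L^{-1}|C_j|L^{-1}$ is real, dominates $H_j$, and has the same range as $H_j$. Thus $V'=\sum_j\Gamma_j$ is separable, and we obtain $t\tr W<\tr ZV'=\sum_j\|C_j\|_1$. Therefore $t<R_*$, which proves that $R_*V$ is separable.

Conversely, take a maximizing tuple, compressed as above. The normal form of antisymmetric matrices gives
\begin{equation}
C_j=i\sum_{k=1}^{m_j}\left(a_{jk}b_{jk}^T-b_{jk}a_{jk}^T\right). \label{normal}
\end{equation}
For each $j$ the real vectors here are mutually orthogonal, possibly zero, and satisfy $|a_{jk}|=|b_{jk}|$. Let $L$ have rows $a_{jk}^T$ and $b_{jk}^T$ in the positions of $q$ and $p$ of mode $k$ of party $j$. Then $L^TH_jL=C_j$ and $\tr L^TL=\sum_j\|C_j\|_1$. The compression ensures that the columns of $L$ are independent. Complete them to an invertible matrix $\tilde L$, and define $V$ by
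\begin{equation}
\tilde L^TV\tilde L=(W+\delta\one)\oplus\tau\one ,\qquad\delta>0 . \label{realize}
\end{equation}
In this basis the upper left block of $V-\sum_j\epsilon_jH_j$ is at least $\delta\one$, and only the lower right block depends on $\tau$. So $V$ is PPT for large $\tau$.

If $tV$ is separable, (\ref{var}) gives $t\tr(W+\delta\one)\ge\sum_j\|C_j\|_1$. If $V+n\one$ is separable, it gives $\tr(W+\delta\one)\ge(1-n)\sum_j\|C_j\|_1$. Letting $\delta\to0$, we conclude that $R=R_*$ and that $n\ge1-1/R$ is necessary. This amount of noise is also sufficient. Indeed $V\ge R^{-1}\bigoplus_j\gamma_j$, and the convex combination $R^{-1}\gamma_j+(1-R^{-1})\one$ obeys the uncertainty principle. The lemma is proved.

It follows that $R$ cannot decrease when modes or parties are added. We now prove the parts of Theorem 2 in turn.

{\em Parts (c) and (a).} Take an admissible tuple with $W>0$, and put $A_j=W^{-1/2}C_jW^{-1/2}$. By (\ref{adm}), $(\sum_j\epsilon_jA_j)^2\le\one$. Averaging over $\epsilon$ gives $\sum_jA_j^2\le\one$, and hence
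\begin{equation}
0\ \le\ \sum_j\left(|A_j|-N^{-1/2}\one\right)^2\ \le\ 2\Big(\one-N^{-1/2}\sum_j|A_j|\Big). \label{square}
\end{equation}
Since $W^{1/2}|A_j|W^{1/2}\ge\pm C_j$, we find
\[
\sum_j\|C_j\|_1\le\sum_j\tr W|A_j|\le\sqrt N\,\tr W .
\]

If equality holds, then $\sum_j|A_j|=\sqrt N\,\one$, and (\ref{square}) forces $|A_j|=N^{-1/2}\one$. Each $C_j$ is then invertible, so $2m_j\ge D$. Further, the matrices $(\sum_j\epsilon_jA_j)^2\le\one$ now have average $\one$, so all of them equal $\one$. Multiplying by $\epsilon_j\epsilon_k$ and averaging shows that $A_j$ and $A_k$ anticommute for $j\ne k$. The matrices $J_j=-i\sqrt NA_j$ are thus real, antisymmetric, orthogonal and anticommuting, and $D\ge d_N$.

Conversely, let $2m_j\ge d_N$ for all $j$, and take such matrices $J_j$ in dimension $d_N$. The tuple $C_j=iJ_j$, $W=\sqrt N\,\one$ is admissible and has ratio $\sqrt N$. This proves (c). Part (a) is the case $N=2$, $d_2=4$.

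{\em Part (b).} The first step is a reduction to $D=3$, by the rank argument of Barvinok and Pataki \cite{pataki}. Take an admissible tuple with $W>0$, and write $C_j=i(a_jb_j^T-b_ja_j^T)$ as in (\ref{normal}). Consider the real matrices $Z\ge0$ obeying the seven linear conditions
\[
\tr ZW=1,\qquad a_j^TZa_j=b_j^TZb_j,\qquad a_j^TZb_j=0\qquad(j=1,2,3).
\]
They form a compact convex set containing $\one/\tr W$. If such a $Z$ has rank $r$, write $Z=KK^T$ with $K$ of size $D\times r$. The tuple $(K^TWK;K^TC_jK)$ is admissible, and its ratio is $2\sum_ja_j^TZa_j$. This is linear in $Z$, so it is maximal at an extreme point. There $r(r+1)/2\le7$, for otherwise $Z$ could be perturbed in both directions, within its range, without violating the conditions. Hence $r\le3$.

By padding and continuity we may now take $D=3$ and $W={\rm diag}(w_1,w_2,w_3)$, with $0<w_1\le w_2\le w_3$ and $\sum_aw_a=1$. Let $[u]$ denote the matrix of the cross product with $u$, so that $i[u]$ has eigenvalues $0,\pm|u|$. Writing $A_j=i[u_j]$, we have $C_j=i[Mu_j]$, where $M\ge0$ and $M^2={\rm diag}(w_2w_3,\,w_1w_3,\,w_1w_2)$. We must therefore show that
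\begin{equation}
\Big|\sum_j\epsilon_ju_j\Big|\le1\ \mbox{ for all }\epsilon\qquad\Longrightarrow\qquad\sum_j|Mu_j|\le1/\sqrt3 . \label{vectors}
\end{equation}
By continuity, we may assume that all $u_j\ne0$.

Let $G$ be the Gram matrix of the $u_j$, and let $e=(1,1,1)^T$. We claim that there are a number $\eta\ge0$ and a positive diagonal matrix $Q$ with
\begin{equation}
G\le Q-\eta\,ee^T,\qquad\tr Q\le1+\eta . \label{gram}
\end{equation}
By reversing some of the $u_j$, we can make the off-diagonal entries of $G$ either all nonnegative or all negative. In the first case take $\eta=0$ and $Q_{jj}=\sum_kG_{jk}$, so that $\tr Q=|u_1+u_2+u_3|^2\le1$. In the second case let $\eta$ be the smallest of the numbers $|G_{jk}|$ with $j\ne k$, say $|G_{12}|$, and take
\[
Q_{jj}=G_{jj}+\eta+\sum_{k\ne j}\left(|G_{jk}|-\eta\right).
\]
Then $\tr Q=|u_1+u_2-u_3|^2+\eta\le1+\eta$. In both cases $Q-\eta ee^T-G$ is diagonally dominant with nonnegative diagonal, and (\ref{gram}) follows.

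Enlarge $Q$ until $\tr Q=1+\eta$, and write $Q=(1+\eta)P$ with $P={\rm diag}(p_1,p_2,p_3)$. Since $\sum_jp_j=1$, we have $\sum_j1/p_j\ge9$. By (\ref{gram}), the eigenvalues of $P^{-1/2}GP^{-1/2}$, in decreasing order, are at most $1+\eta$, $1+\eta$ and $1-8\eta$. In particular $\eta\le1/8$. The matrix $B=\sum_ju_ju_j^T/p_j$ has the same eigenvalues. The Cauchy-Schwarz inequality and von Neumann's trace inequality now give
\[
\Big(\sum_j|Mu_j|\Big)^2\le\tr M^2B\le(1+\eta)\,w_3(w_1+w_2)+(1-8\eta)\,w_1w_2 .
\]
The right hand side is affine in $\eta$. At $\eta=0$ it is at most $1/3$, and at $\eta=1/8$ it is at most $9/32<1/3$. This proves (\ref{vectors}), and so $R\le2/\sqrt3$. Equality is reached by $C_j=i[e_j]$ and $W=\sqrt3\,\one$, where $e_1,e_2,e_3$ is an orthonormal basis.

{\em Part (d).} Let $\lambda_1,\ldots,\lambda_m$ be independent, each the difference of two independent exponential variables of mean one. Their sum is distributed as $s(2\beta-1)$, where $s$ is a gamma variable of mean $2m$ and $\beta$ is an independent Beta$(m,m)$ variable. Since $\int_{1/2}^1(2x-1)[x(1-x)]^{m-1}dx=4^{-m}/m$, we obtain
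\begin{equation}
\E\,|\lambda_1+\cdots+\lambda_m|=2m/\kappa_m . \label{laplace}
\end{equation}

Let $z$ be a standard complex Gaussian vector. The nonzero eigenvalues of $C_j$ come in at most $m$ pairs $\pm x_k$, so $z^\dagger C_jz$ is distributed as $\sum_{k=1}^mx_k\lambda_k$ with $x_k\ge0$. The function $\E|\sum_kx_k\lambda_k|$ is convex and symmetric in the $x_k$, and so does not increase when they are replaced by their mean. By (\ref{laplace}), $\E|z^\dagger C_jz|\ge\|C_j\|_1/\kappa_m$. On the other hand, (\ref{adm}) says that $z^\dagger Wz\ge\sum_j|z^\dagger C_jz|$ for every $z$. Taking expectations gives $R\le\kappa_m$.

For the limit, fix $D\ge2m$. Let $J$ be the $m$-mode symplectic form padded with zeros to size $D$, and put $C_j=iO_jJO_j^T$ with independent Haar-random orthogonal matrices $O_j$. Up to a phase, any complex unit vector is $\psi=u+iv$ with $u,v$ real and orthogonal. Then $|\psi^\dagger C_j\psi|=2|u^TO_jJO_j^Tv|$ and $2|u||v|\le1$. Hence
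\[
\E|\psi^\dagger C_j\psi|\le\mu:=\E|a^TJb|,
\]
where $(a,b)$ is a uniformly random orthonormal pair.

To evaluate $\mu$, let $g,g'$ be independent standard real Gaussian vectors. Gram-Schmidt orthogonalization gives $g^TJg'=|g|\,|g'_\perp|\,a^TJb$, with three independent factors and $\E|g|\;\E|g'_\perp|=D-1$. The variable $g^TJg'$ has characteristic function $(1+t^2)^{-m}$, which is also that of $\sum_k\lambda_k$. Thus $\mu=2m/[(D-1)\kappa_m]$.

The functions $\psi\mapsto|\psi^\dagger C_j\psi|$ are uniformly Lipschitz on the unit sphere. Fix $\delta>0$ and apply the law of large numbers on a finite net. For all large $N$ this yields a choice of the $O_j$ with $\sum_j|\psi^\dagger C_j\psi|\le N(\mu+\delta)$ for every unit vector $\psi$. The tuple with $W=N(\mu+\delta)\one$ is then admissible, and its ratio is $2m/[D(\mu+\delta)]$. This tends to $\kappa_m$ as $\delta\to0$ and then $D\to\infty$.

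{\em Part (e).} Apart from the $h$ largest parties, no party has more than $h$ modes. Applying (c) to those $h$ parties and (d) to the rest gives $R\le\sqrt h+\kappa_h\le3\sqrt h$.

For the lower bound it suffices to treat $h$ parties of $h$ modes each. Let $D=2h$ and $C_j=i(Y_j-Y_j^T)/\sqrt2$, where the $Y_j$ are $D\times D$ matrices of independent standard real Gaussians. Take $W=w\one$ with $w=\max_\epsilon\|\sum_j\epsilon_jC_j\|$. For fixed $\epsilon$, the operator norm $\|\sum_j\epsilon_jY_j\|$ has mean at most $2\sqrt{hD}$ and is a $\sqrt h$-Lipschitz function of the entries. Gaussian concentration \cite{ds} bounds the expected maximum over the $2^h$ sign choices, and gives
\[
\E\,w\le\sqrt2\left(2\sqrt{hD}+h\sqrt{2\ln2}\right)<5.7\,h .
\]
Wick's formula gives $\E\tr C_j^2=D(D-1)$ and $\E\tr C_j^4=D(D-1)(2D-1)$. By H\"older's inequality,
\[
\E\|C_j\|_1\ \ge\ \frac{(\E\tr C_j^2)^{3/2}}{(\E\tr C_j^4)^{1/2}}=\frac{D(D-1)}{\sqrt{2D-1}}\ \ge\ D\sqrt{D/6}.
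\]
By Lemma 2, $RDw\ge\sum_j\|C_j\|_1$ for every realization. Taking expectations, $R\ge\sqrt{h/3}\,/\,5.7>\sqrt h/10$. The proof of Theorem 2 is complete.

The extremal tests in (a) and (b) are simple. Let Alice hold modes 1, 2 and Bob modes 3, 4, and consider
\begin{equation}
\hat q_1+\hat q_3,\qquad\hat p_1+\hat q_4,\qquad\hat q_2+\hat p_3,\qquad\hat p_2-\hat p_4 . \label{four}
\end{equation}
Their local commutator matrices are $iJ_1$ and $iJ_2$, with $J_1,J_2$ orthogonal and anticommuting. The sum of their variances is at least $4$ in separable states, while its infimum over PPT states is $2\sqrt2$, approached by the states (\ref{realize}). For three single modes the observables are $\hat q_1+\hat p_2$, $\hat q_2+\hat p_3$ and $\hat q_3+\hat p_1$, and the corresponding values are $3$ and $3\sqrt3/2$. Four-mode bound entangled states are of course known \cite{ww,singh,gao}; what is shown here is that none can do better. No bipartite PPT state, Gaussian or not, violates an inequality (\ref{var}) by more than a factor $\sqrt2$, or about $1.5$ dB. Adding noise of $1-1/\sqrt2$ times the vacuum variance to every quadrature makes every bipartite PPT Gaussian state separable.

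The same example shows that the transposition in Theorem 1 has to act on the extension. By Theorem 2 of Ref.~\cite{lkaw}, a Gaussian state has a symmetric extension to $k$ copies of Bob whenever
\[
V\ge i\Omega_1\oplus\left[(1-1/k)\one+i\Omega_2/k\right].
\]
On the observables (\ref{four}), the right hand side has largest eigenvalue $\omega_k=1-1/k+\sqrt{1+1/k^2}$, and $\sqrt2\le\omega_k<2$. In (\ref{realize}) take $W+\delta\one=\omega\one$ with $\omega_k<\omega<2$, and let $\tau$ be large. The resulting state is both PPT and $k$-extendible, yet it violates (\ref{var}). Imposed separately, the two conditions therefore fail for every $k$. Imposed jointly, they succeed at $k=2$.

For two parties, these results settle both the level at which the DPS hierarchy becomes exact on Gaussian states and the worst-case error of its first level. For more parties the level is settled as well. The exact value of $R$ for the remaining partitions, such as $1+1+2$ and $1+2+2$ modes, is left open.

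\end{document}
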